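\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Sectoriality and $H_\infty$-calculus for mixed-order systems]
{Sectoriality implies a bounded $H_\infty$-calculus\\ for mixed-order systems with H\"older coefficients}
\author{Claude}
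\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems $a(x)Q(D)$ on $\rz^n$ with H\"older continuous coefficients and domain $\{u\in L_p: Q(D)u\in L_p\}$. The polynomial matrix $Q$ only has to dominate its own derivatives; no orders are assigned to its entries and no ellipticity is assumed. Such a system is shown to have a bounded $H_\infty$-calculus as soon as it is sectorial. Hence generation of an analytic semigroup is equivalent to maximal regularity. Sectoriality for one $p\ne2$ yields the calculus for all $1<p<\infty$. For $p\neq2$ we also determine which of these spaces are domains of sectorial operators: exactly those for which the minors of $Q$ satisfy a Newton polyhedron condition in all linear coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Quasilinear parabolic problems are usually solved by linearization, and three properties of the linear operator $\calA$ play a role in this. The weakest is sectoriality of angle less than $\pi/2$, which amounts to $-\calA$ generating an analytic semigroup. The fixed point argument needs maximal regularity: the terms $u_t$ and $\calA u$ in $u_t+\calA u=f$ should be as integrable as $f$. The strongest is a bounded $H_\infty$-calculus \cite{Mc}, which in $L_p$ gives maximal regularity \cite{DV} and also identifies the domains of fractional powers. For abstract operators in $L_p$ the three properties are different \cite{KL}, \cite{MY}, and maximal regularity need not pass from one $p$ to another \cite{Fa}.

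For systems of mixed order the stronger properties have therefore been derived from structural assumptions. Denk, Saal, and Seiler \cite{DSS} obtain the calculus for Douglis-Nirenberg systems with H\"older coefficients which are elliptic with respect to a sector. Their condition comes from the method of the Newton polygon, see \cite{GV}, \cite{DMV}, \cite{DK} and, for recent developments, \cite{NS}. Bilyj, Schrohe, and Seiler \cite{BSS} treat smooth hypoelliptic symbols. Agresti and Hussein \cite{AH}, building on \cite{KKW}, pass from $\calR$-sectoriality to the calculus for diagonally dominant block matrices, under conditions on fractional powers. These results leave two questions. Do the three properties differ at all for such systems? And are Newton polyhedra a limitation of the method, or does the $L_p$-theory really end where they end?

This paper answers both questions for systems on $\rz^n$ whose domain is defined by constant coefficient operators. We consider
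 $$\calA_p=a(x)Q(D):\ \calD_p=\{u\in L_p: Q(D)u\in L_p\}\subset L_p\longrightarrow L_p,$$
where $a$ is bounded and H\"older continuous of some positive exponent and $Q$ is a rectangular matrix of polynomials. The only assumption on $Q$ is that $\calD_2$ is stable under multiplication by smooth functions with bounded derivatives. This includes Douglis-Nirenberg domains, anisotropic Sobolev spaces, spaces with dominating mixed derivatives, and spaces such as $H(\mathrm{div})$ which are not products of scalar spaces. The main result, Theorem \ref{main}, has three parts.
\begin{itemize}
\item If $\calA_p$ is sectorial, it has a bounded $H_\infty$-calculus for the same sector.
\item If $\calA_p$ is sectorial for one $p\ne2$, then $\calA_r$ has this calculus for all $1<r<\infty$.
\item For $p\ne2$, the space $\calD_p$ is the domain of some sectorial operator, differential or not, if and only if $Q$ satisfies an algebraic condition which we call N-ellipticity. Under this condition it suffices to check sectoriality of $\calA$ in $L_2$.
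\end{itemize}
Thus the $L_p$-theory of these systems reduces to a resolvent estimate in $L_2$ and a condition on the domain alone, and both are necessary. The closest earlier result of this kind known to us is due to Kunstmann \cite{Ku}. For non-divergence operators of a single order with measurable coefficients, and for a range of exponents, he deduces maximal regularity from analytic generation. His proof rests on off-diagonal bounds at one length scale, whereas a mixed-order resolvent involves several scales at once.

In Section \ref{s3} we define N-ellipticity in two ways (Definitions \ref{N1} and \ref{N2}), prove their equivalence, and show that the condition is necessary. The obstruction is the Besicovitch set, as in Fefferman's theorem on the ball multiplier \cite{Fe} and in the work of Kenig and Tomas \cite{KT} on inverses of second order operators. Different obstructions for dispersive systems are found in \cite{DH}. Without hypoellipticity the parametrix construction of \cite{DSS} is not available. We replace it by a spectral invariance theorem with $\calR$-bounds, proved in Section \ref{s4}, and by a factorization of $\lambda\calA(\calA-\lambda)^{-2}$ through a scalar weight, proved in Section \ref{s5}. The weight records that at each frequency a $(q\times q)$-system has only $q$ spectral scales. Section \ref{s6} contains a necessary and sufficient symbol condition for hypoelliptic systems, together with examples. Pseudodifferential Douglis-Nirenberg systems are discussed in Section \ref{s7}.

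\section{Mixed-order systems: Setting and basic properties}\label{s2}

Throughout, $1<p,r<\infty$, $D=-i\partial$, and $\spk{\xi}=(1+|\xi|^2)^{1/2}$. Functions are defined on $\rz^n$, and their finite-dimensional target spaces are omitted from the notation.

\begin{definition}\label{defQ}
A domain symbol is an $(N\times q)$-matrix $Q(\xi)$ of complex polynomials whose first $q$ rows form the identity matrix and which satisfies
\begin{equation}\label{local}
 |\partial^\alpha Q(\xi)v|\le C\,|Q(\xi)v|\qquad\forall\;\alpha\in\nz_0^n,\ \xi\in\rz^n,\ v\in\cz^q.
\end{equation}
We let $\calD_p=\{u\in L_p: Q(D)u\in L_p\}$, a Banach space with norm $\|Q(D)u\|_p$.
\end{definition}

By the Leibniz rule, \eqref{local} makes $\calD_2$ a module over $C_b^\infty(\rz^n)$. Conversely, if multiplication by $e^{ix\zeta}$ preserves $\calD_2$, then $|Q(\xi+\zeta)v|\le C_\zeta|Q(\xi)v|$. This gives \eqref{local}, as derivatives of a polynomial are linear combinations of its translates.

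\begin{definition}\label{defa}
A $(q\times N)$-matrix $a$ of operators is a H\"older coefficient if there are symbols $a_R\in S^0_{1,0}(\rz^n\times\rz^n)$, $R\ge1$, each seminorm of which grows at most polynomially in $R$, such that $\|a-a_R(x,D)\|_{\calL(L_r)}\le C_r/R$ for every $r$. We write
 $$\calA_p=aQ(D):\ \calD_p\subset L_p\longrightarrow L_p.$$
\end{definition}

The main example is multiplication by a bounded function which is uniformly H\"older continuous of exponent $\tau\in(0,1)$; mollify it at scale $R^{-1/\tau}$. Pseudodifferential examples appear in Section \ref{s7}. With $\calA_p$, also $\calA_p+\alpha$ is of the above form.

Let $\Lambda=\Lambda(\theta)=\{te^{i\varphi}: t\ge0,\ \theta\le\varphi\le2\pi-\theta\}$, $0<\theta<\pi$. We call an operator $\calB$ \emph{$\Lambda$-sectorial} if $\Lambda$ lies in its resolvent set and
 $$\|(\calB-\lambda)^{-1}\|\le C\spk{\lambda}^{-1}\qquad\forall\;\lambda\in\Lambda,$$
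and \emph{sectorial} if this holds for some $\theta$. By the Neumann series, $\theta$ can then be slightly decreased.

The $\calR$-bound of a family in $\calL(L_r)$ is the best constant in
 $$\Big\|\Big(\sum|T_iu_i|^2\Big)^{1/2}\Big\|_r\le C\,\Big\|\Big(\sum|u_i|^2\Big)^{1/2}\Big\|_r$$
for finite selections $T_i$ from the family. Thus $\calR$-boundedness means that every sequence from the family defines a bounded diagonal operator on $L_r(\ell_2)$. By the Marcinkiewicz-Zygmund theorem, the $\calR$-bound of a single operator is comparable to its norm.

We need two kinds of symbol classes, both instances of those in \cite[Chapter 18]{Ho}. By a \emph{gauge} we mean one of the families of norms
 $$g_\xi(\zeta)=|\zeta|\qquad\text{or}\qquad g^\Phi_\xi(\zeta)=\max_{\ell\in\Phi}\frac{|\ell(\zeta)|}{\spk{\ell(\xi)}},$$
where $\Phi$ is a finite set of linear forms spanning the dual of $\rz^n$. The first gauge is called \emph{flat}, and its only \emph{admissible exponent} is $2$. For $g^\Phi$ all exponents in $(1,\infty)$ are admissible. In both cases
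\begin{equation}\label{gauge}
 \begin{gathered}
 c\,|\zeta|/\spk{\xi}\le g_\xi(\zeta)\le C|\zeta|,\qquad g_{\xi+\eta}\le C\spk{\eta}g_\xi,\\
 g_{\xi+\eta}\le2g_\xi\quad\text{if }g_\xi(\eta)\le1/2.
 \end{gathered}
\end{equation}

\begin{definition}
Let $w>0$ be temperate, i.e., $w(\xi+\eta)\le C\spk{\eta}^Mw(\xi)$ for some $C,M$. With $\partial_\zeta=\zeta\cdot\nabla_\xi$, the class $S(w,g)$ consists of the smooth $b(x,\xi)$ for which all seminorms
 $$\|b\|_k=\max_{|\beta|+l\le k}\ \sup_{x,\,\xi,\,\zeta\ne0}
   \frac{|\partial_x^\beta\partial_\zeta^l b(x,\xi)|}{w(\xi)\,g_\xi(\zeta)^l}$$
are finite. For the flat gauge we write $S(w)$. We call $w$ a $g$-weight if $w\in S(w,g)$.
\end{definition}

Note that $S^0_{1,0}\subset S(1,g)\subset S(1)=S^0_{0,0}$. Positive multiples, sums, products, and real powers of $g$-weights are $g$-weights, with constants depending only on those of the given weights and on the powers. If $w$ is a $g$-weight, integration of $\partial_\zeta\log w$ shows that $w(\xi+\zeta)\le Cw(\xi)$ for $g_\xi(\zeta)\le1/2$. Markov's inequality on lines shows, for polynomials $f$ of bounded degree and any temperate $w$, that
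\begin{equation}\label{markov}
 \sup_{g_\xi(\zeta)\le1/2}|f(\xi+\zeta)|\le Cw(\xi)\quad\forall\;\xi
 \qquad\Longrightarrow\qquad f\in S(w,g),
\end{equation}
with uniform bounds. In particular this applies if $w$ is a $g$-weight and $|f|\le Cw$.

The Leibniz product $\#$, given by $(b_1\#b_2)(x,D)=b_1(x,D)b_2(x,D)$, is continuous as a map
\begin{equation}\label{comp}
 S(w_1,g)\times S(w_2,g)\longrightarrow S(w_1w_2,g),
\end{equation}
and the estimates depend on $w_1,w_2$ only through their constants $C,M$. For the flat gauge this is standard, see \cite[Chapter 4]{Zw}. The general case follows because $\partial_\zeta$ is a derivation for $\#$, the functions $\xi\mapsto g_\xi(\zeta)$ are temperate uniformly in $\zeta\neq0$, and, by polarization,
\begin{equation}\label{polar}
 b\in S(w,g)\iff \partial_\zeta^lb\in S\big(w\,g_\cdot(\zeta)^l\big)
 \text{ uniformly in $\zeta\ne0$, for each $l$}.
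\end{equation}

\begin{proposition}\label{cont}
Let $r$ be admissible for $g$. There are $C$ and $k$ such that, for any family $(b_i)$ in $S(1,g)$, the $\calR$-bound of $\{b_i(x,D)\}$ in $L_r$ is at most $C\sup_i\|b_i\|_k$.
\end{proposition}
\begin{proof}
First let the $b_i$ be independent of $x$. The flat case is Plancherel's theorem, so let $g=g^\Phi$. For a basis $I\subset\Phi$ put
 $$\psi_I(\xi)=\prod\chi\big(\spk{\ell'(\xi)}/\spk{\ell(\xi)}\big).$$
The product is over all $\ell\in\Phi$ and all $\ell'\in I$ occurring in the expansion of $\ell$ in the basis $I$. Here $\chi\ge0$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Then $\psi_I\in S(1,g)$. If $I$ minimizes $\prod_{\ell'\in I}\spk{\ell'(\xi)}$, exchanging $\ell'$ for $\ell$ shows that $\psi_I(\xi)=1$. Hence $\psi:=\sum_I\psi_I\ge1$.

Let $\eta_1,\dots,\eta_n$ be the coordinates given by $I$ and $e_1,\dots,e_n$ the dual basis. On the support of $\psi_I$ we have $g_\xi(e_j)\le C/\spk{\eta_j}$. So the functions $\eta^\alpha\partial_\eta^\alpha(b_i\psi_I/\psi)$, $\alpha\in\{0,1\}^n$, are bounded by $C\|b_i\|_n$. By the Marcinkiewicz theorem in the form of \cite[Section 5]{KW}, multipliers with such uniform bounds form an $\calR$-bounded set. Now sum over $I$.

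In general let $u=(u_i)$ be a finite sequence of Schwartz functions, and put $U(x,y)=\big((b_i(y,D)u_i)(x)\big)_i$ and $\rho_y(x)=\spk{x-y}^{2n}$. Since $\rho_y$ is a polynomial,
 $$m(D)(\rho_yf)=\sum_\alpha\frac1{\alpha!}(D^\alpha\rho_y)\,(\partial^\alpha m)(D)f,
   \qquad |D^\alpha\rho_y|\le C\rho_y.$$
The first part therefore bounds $\|\rho_y^{-1}\partial_y^\beta U(\cdot,y)\|_{L_r(\ell_2)}$, $|\beta|\le n$, by a constant times $\sup_i\|b_i\|_k\,\|\rho_y^{-1}u\|_{L_r(\ell_2)}$. By Sobolev's embedding,
 $$|U(x,x)|^r\le C\sum_{|\beta|\le n}\int|\rho_y(x)^{-1}\partial_y^\beta U(x,y)|^r\,dy.$$
Integration in $x$ completes the proof.
\end{proof}

\section{N-elliptic domain symbols}\label{s3}

\subsection{Two notions of ellipticity}

Let $Q$ be a domain symbol, with singular values $\sigma_1(\xi)\ge\dots\ge\sigma_q(\xi)\ge1$. Define polynomials $\Delta_0=1,\Delta_1,\dots,\Delta_q$ by
\begin{equation}\label{det}
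 \det\big(t^2+Q(\xi)^*Q(\xi)\big)=\sum_{j=0}^q\Delta_j(\xi)\,t^{2(q-j)}.
\end{equation}
Then $\Delta_j$ is the sum of the squared moduli of the $(j\times j)$-minors of $Q$. It is comparable to $\sigma_1^2\cdots\sigma_j^2$, so that
 $$\mu_j:=(\Delta_j/\Delta_{j-1})^{1/2}$$
is comparable to $\sigma_j$. By \eqref{local} and Taylor's formula, $|Q(\xi+\eta)v|\le C\spk{\eta}^M|Q(\xi)v|$. The min-max principle shows that the $\sigma_j$ are temperate, and hence so are the $\Delta_j$. By \eqref{markov}, \emph{the $\Delta_j$ are always weights for the flat gauge}.

For a polynomial $f=\sum f_\alpha\eta^\alpha\ne0$ on $\rz^k$ and $\kappa\in\rz^k$, the \emph{$\kappa$-principal part} of $f$ is the sum of those nonzero terms for which $\kappa\cdot\alpha$ is maximal. It corresponds to a face of the Newton polyhedron of $f$.

\begin{definition}\label{N1}
$Q$ is N-elliptic if the following holds for all $1\le j\le q$, all linearly independent $e_1,\dots,e_k\in\rz^n$, $1\le k\le n$, and all $\kappa_1>\dots>\kappa_k>0$: the $\kappa$-principal part of $\eta\mapsto\Delta_j(\eta_1e_1+\dots+\eta_ke_k)$ has no zero in $(0,\infty)^k$.
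\end{definition}

\begin{definition}\label{N2}
$Q$ is N-elliptic with linear forms if there is a finite spanning set $\Phi$ such that $\Delta_1,\dots,\Delta_q$ are $g^\Phi$-weights.
\end{definition}

\begin{theorem}\label{equiv}
$Q$ satisfies Definition {\rm\ref{N1}} if and only if it satisfies Definition {\rm\ref{N2}}.
\end{theorem}
\begin{proof}
Since enlarging $\Phi$ enlarges the class of weights, we can treat each $\Delta=\Delta_j$ separately. Suppose $\Delta$ is a $g^\Phi$-weight, and put $\xi_\varrho(\eta)=\sum\varrho^{\kappa_i}\eta_ie_i$. For $\ell\in\Phi$, either $\ell\circ\xi_\varrho=0$ or $\ell(\xi_\varrho(\eta))=\varrho^{\kappa_i}(\eta_i\ell(e_i)+o(1))$ as $\varrho\to\infty$, where $i$ is the first index with $\ell(e_i)\ne0$. So the image under $\xi_\varrho$ of a segment $[\eta,\eta']\subset(0,\infty)^k$ has bounded $g^\Phi$-length, and $\Delta(\xi_\varrho(\eta'))/\Delta(\xi_\varrho(\eta))$ stays bounded. If the principal part vanished at $\eta$, it would vanish at every $\eta'$, which is impossible.

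The converse takes three steps. The first is the classical estimate of the Newton polyhedron method, cf.\ \cite{GV}.

{\bf Step 1:} Fix $e=(e_1,\dots,e_k)$. Write $f(\eta)=\Delta(\sum\eta_ie_i)=\sum_{\alpha\in S}f_\alpha\eta^\alpha$ with all $f_\alpha\neq0$, and $M(\eta)=\sum_{\alpha\in S}\eta^\alpha$. With $\eta_{k+1}:=1$ let
 $$W_k(\eps)=\{\eta\in(0,\infty)^k:\eta_{i+1}\le\eps\eta_i\text{ for }1\le i\le k\}.$$
We claim that $f\ge\eps M$ on $W_k(\eps)$ for some $\eps=\eps(e)\in(0,1]$.

Otherwise there are $\eta^{(\nu)}\in W_k(1/\nu)$ along which $f/M\to0$ and each $\eta^\alpha/M$ has a limit $w_\alpha$. Let $S_0=\{\alpha:w_\alpha>0\}$, a nonempty set. Write $(\log\eta^{(\nu)}_i)_i=y_\nu+z_\nu$, with $y_\nu$ in the span of $S_0-S_0$ and $z_\nu$ orthogonal to it. Then $y_\nu$ converges to some $y$, and $e^{y\cdot\alpha}$ is proportional to $w_\alpha$ on $S_0$. For large $\nu$ the vector $\kappa=z_\nu$ satisfies $\kappa_1>\dots>\kappa_k>0$, and $\kappa\cdot\alpha$ attains its maximum over $S$ exactly on $S_0$. The $\kappa$-principal part at the point with coordinates $e^{y_i}$ is a multiple of $\sum f_\alpha w_\alpha=0$. This contradicts Definition \ref{N1}.

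{\bf Step 2:} Let $W(e)=\{\sum\eta_ie_i:\eta\in W_k(\eps(e))\}$, and $W(e)=\{0\}$ for the empty tuple. We show, for any positive function $\eps(e)$, that $\rz^n$ lies within bounded distance of a finite union of sets $W(e)$.

We use induction on $n$, the case $n=0$ being trivial. For a unit vector $e_1$, apply the hypothesis to $e_1^\perp$ and the function $e'\mapsto\eps(e_1,e')$. Every $\xi=\eta_1e_1+\xi'$ with $\xi'\perp e_1$ then has the form $\sum_{i\le k}\eta_ie_i+O(1)$ for one of finitely many tuples. All inequalities defining $W(e)$ hold, except possibly $\eta_2\le\eps(e)\eta_1$. Since $\eta_2\le C(1+|\xi'|)$, this one holds as well if $\xi$ is large and lies in a narrow cone around $e_1$. Finitely many such cones cover the unit sphere, and the claim follows.

{\bf Step 3:} Complete each of the finitely many tuples to a basis, and let $\Phi$ consist of all the corresponding coordinate forms. Let $\xi=\sum_{i\le k}\eta_ie_i+O(1)$ with $\eta\in W_k(\eps(e))$, and let $g^\Phi_\xi(\zeta)\le1$. The coordinates of $\xi+\zeta$ are $O(\eta_i)$ for $i\le k$ and $O(1)$ for $i>k$. As $\Delta$ is temperate, Step 1 gives
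 $$\Delta(\xi+\zeta)\le CM(\eta)\le Cf(\eta)\le C\Delta(\xi).$$
By \eqref{markov}, $\Delta$ is a $g^\Phi$-weight.
\end{proof}

\subsection{Order reductions}

For $t\ge0$ we define
 $$J_t=(t^2+Q^*Q)^{-1/2},\qquad \omega_t=\sum_{j=1}^q\frac{t\mu_j}{t^2+\mu_j^2}.$$
The scalar $\omega_t(\xi)$ is small unless $t$ is comparable to a singular value of $Q(\xi)$.

\begin{lemma}\label{order}
Let $g$ be a gauge for which $\Delta_1,\dots,\Delta_q$ are weights. Then, uniformly in $t$:
\begin{itemize}
\item[a)] For $t>0$, $\omega_t$ is a $g$-weight and $\sum_{i\in\gz}\omega_{2^it}^\eps\le C_\eps$ for every $\eps>0$.
\item[b)] For $t\ge0$, $QJ_t$ and $\spk{t}J_t$ belong to $S(1,g)$.
\item[c)] For $t>0$, $tQ^*QJ_t^3$ and $t^2QJ_t^3$ belong to $S(\omega_t,g)$.
\item[d)] For $t\geq0$ and admissible $r$, the map $J_t(D):L_r\to\calD_r$ is bijective, and
 $$\|J_t(D)^{-1}u\|_r\le C\big(\|Q(D)u\|_r+t\|u\|_r\big).$$
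\end{itemize}
\end{lemma}
\begin{proof}
Part a) follows from the rules for weights and from summing geometric series. The determinant $P_t$ in \eqref{det} is also a $g$-weight, uniformly in $t$. By Cramer's rule $P_tJ_t^2$ is a polynomial matrix of bounded degree. Since $|t^2J_t^2|\le1$ and $|tQJ_t^2|\le C\omega_t$, we can apply \eqref{markov} to the numerators and obtain
 $$t^2J_t^2\in S(1,g),\qquad Z_t:=tQJ_t^2\in S(\omega_t,g)$$
uniformly in $t>0$. With $\tau=(t^2+s^2)^{1/2}$ we have
 $$J_t=\frac2\pi\int_0^\infty J_\tau^2\,ds,\qquad \int_0^\infty\frac{t\,ds}{\tau^2}\le\frac\pi2,\qquad
   \int_0^\infty\omega_\tau\frac{ds}{\tau}\le q+C\int_0^\infty\omega_s\frac{ds}{s}\le C.$$
Thus $tJ_t$ and $QJ_t$ are bounded in $S(1,g)$. As $J_t$ is a block of $QJ_t$, this proves b). The symbols in c) equal $(QJ_t)^*Z_t$ and $Z_t\,tJ_t$. Finally, d) follows from b), Proposition \ref{cont}, and the identity $J_t^{-1}=(QJ_t)^*Q+t^2J_t$.
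\end{proof}

\subsection{Necessity of N-ellipticity}

The operator in the next theorem is arbitrary.

\begin{theorem}\label{nec}
Let $p\ne2$. If $\calD_p$ is the domain of a sectorial operator in $L_p$, then $Q$ is N-elliptic.
\end{theorem}

We prepare the proof with three lemmas. A family $(F_s)$ of nonnegative measurable functions on $\rz^n$ is said to \emph{admit cut-offs} with constant $C$ if there are scalar multipliers $m_s$, with $\calR$-bound at most $C$ in $L_p$, such that almost everywhere
\begin{equation}\label{cut}
 F_s\,|m_s|^2\le C,\qquad |1-m_s|^2\le C\,F_s.
\end{equation}
This property and its constant are preserved under the following operations:
\begin{itemize}
\item[(O1)] adding arbitrary translates of the $F_s$ to the family;
\item[(O2)] composing all $F_s$ with the same invertible linear map;
\item[(O3)] passing to a limit $F_{s,\nu}\to F_s$, almost everywhere for each $s$.
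\end{itemize}
For (O1) note that translating a multiplier conjugates the operator with a function of modulus one. (O2) is a change of variables. For (O3) recall that $\|m_{s,\nu}\|_\infty\le C$, and let $m_s$ be the weak$^*$ limit of $m_{s,\nu}$ along a free ultrafilter. The $\calR$-bound persists by duality, and \eqref{cut} persists by dominated convergence.

\begin{lemma}\label{cutoffs}
If $\calD_p$ is the domain of a sectorial operator $\calB$ in $L_p$, then each single function $t^{-2}\mu_j^2$, $t>0$, admits cut-offs with a constant independent of $t$.
\end{lemma}
\begin{proof}
The norms $\|\calB u\|_p$ and $\|Q(D)u\|_p$ are equivalent by the closed graph theorem. Hence $V=t(t+\calB)^{-1}$ satisfies
 $$\|Vu\|_p\le C\|u\|_p,\quad \|Q(D)Vu\|_p\le Ct\|u\|_p,\quad \|(1-V)u\|_p\le Ct^{-1}\|Q(D)u\|_p,$$
the last for $u\in\calD_p$. The set of all operators with these three bounds is convex, compact in the weak operator topology, and invariant under conjugation with translations. By the Markov-Kakutani theorem it contains a translation invariant operator, that is, a matrix multiplier $v(D)$. At a Lebesgue point $\xi$ of $v$ we test with functions $e^{ix\xi}\phi(hx)w$, where $\widehat\phi\in C_c^\infty$, and let $h\to0$. This gives
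 $$|v(\xi)|\le C,\qquad |Q(\xi)v(\xi)|\le Ct,\qquad |(1-v(\xi))w|\le Ct^{-1}|Q(\xi)w|.$$
So, in an orthonormal eigenbasis of $Q(\xi)^*Q(\xi)$, the $l$-th row of $v$ is $O(t/\sigma_l)$ and the $l$-th column of $1-v$ is $O(\sigma_l/t)$.

Write $\det(v+z(1-v))=\sum_{i=0}^q\pi_iz^i$ and put $m=\pi_0+\dots+\pi_{j-1}$. As a polynomial in the entries of $v$, this is an $L_p$-multiplier, uniformly in $t$. Expand the determinant by rows in the above basis. Each term of $\pi_i$ with $i<j$ contains a row of $v$ with index $l\le j$, so $|m|\le Ct/\sigma_j$. Now expand by columns. Each term of $\pi_i$ with $i\ge j$ contains a column of $1-v$ with index $l\ge j$. Since $\sum\pi_i=1$, we get $|1-m|\le C\sigma_j/t$.
\end{proof}

\begin{lemma}\label{kakeya}
Let $n\ge2$, $p\ne2$, and let $n_\gamma$, $|\gamma|\le1$, be measurable functions with
 $$c\,1_{\{|\gamma\xi_1+\xi_2|\le c\}}\le n_\gamma(\xi)\le C\spk{\gamma\xi_1+\xi_2}^{-2}$$
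for some $c,C>0$. Then $\{n_\gamma(D)\}$ is not $\calR$-bounded in $L_p$.
\end{lemma}
\begin{proof}
Suppose it is. Using also the interchange of $\xi_1$ and $\xi_2$, we get an $\calR$-bounded family $n_e$, indexed by all unit vectors $e\in\rz^2\times\{0\}$, with bounds of the same form in terms of $e\cdot\xi$. Let $B$ be a rectangular box with one side of length $l$ in direction $e$, and let $\wt B=B+2le$. Write $\xi=\tau e+\xi'$ with $\xi'\perp e$. By dominated convergence we can fix $l$ so small that, for almost all $\xi'$,
 $$\int n_e(\tau e+\xi')\,\Big(\frac{\sin(l\tau/2)}{l\tau/2}\Big)^2\cos(2l\tau)\,d\tau\ge c'>0.$$
By Plancherel's theorem, $\re\spk{n_e(D)1_B,1_{\wt B}}\ge c''|B|$ for all such boxes.

We use Besicovitch's construction in the form of \cite[Chapter X, \S1]{St}. For each $\eps>0$ it gives finitely many planar rectangles of length $l$ whose union has at most $\eps$ times their total area, while suitable translates by $2l$ along the long sides are disjoint. Let $B_i$ be their products with $[0,1]^{n-2}$. If $p<2$, then $\calR$-boundedness and H\"older's inequality yield
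 $$c''\sum|B_i|\le C\Big\|\Big(\sum1_{B_i}\Big)^{1/2}\Big\|_p\,\Big\|\Big(\sum1_{\wt B_i}\Big)^{1/2}\Big\|_{p'}
   \le C\eps^{1/p-1/2}\sum|B_i|.$$
This is false for small $\eps$. If $p>2$, interchange the roles of $B_i$ and $\wt B_i$.
\end{proof}

\begin{lemma}\label{rigid}
Let $p\ne2$, let $E$ be a real $(n\times n)$-matrix, and let $K\ge0$ be a polynomial with $K(0)=0$. If $(K\circ e^{sE})_{|s|\le1}$ admits cut-offs, then the subspace $L=\{v:\partial_vK\equiv0\}$ is invariant under $E$.
\end{lemma}
\begin{proof}
Suppose that $v\in L$ and $w=Ev\notin L$. Let $C$ be the constant of the cut-offs. Choose $y_0$ near $0$ with $K(y_0)<1/(4C)$ and $\partial_wK(y_0)\ne0$. Then $K_0(\tau)=K(y_0+\tau w)$ is a nonnegative, nonconstant polynomial, so its degree is at least $2$. Complete $v,w$ to a basis by $w_3,\dots,w_n$ and put
 $$T_h\xi=h^{-1}\xi_1v+\xi_2w+h\sum_{i\ge3}\xi_iw_i,\qquad 0<h\le1.$$
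For $|\gamma|\le1$ we have $e^{h\gamma E}T_h\xi=h^{-1}\xi_1v+(\gamma\xi_1+\xi_2)w+O(h)$. Since $v\in L$,
 $$K(y_0+e^{h\gamma E}T_h\xi)\xrightarrow{h\to0}K_0(\gamma\xi_1+\xi_2).$$
By (O1)--(O3) the limit family admits cut-offs $m_\gamma$ with constant $C$. By \eqref{cut}, the functions $n_\gamma=|m_\gamma|^2$ obey the bounds of Lemma \ref{kakeya}. But they form an $\calR$-bounded family, because $\overline{m_\gamma}(D)$ arises from $m_\gamma(D)$ by conjugation with $u\mapsto\overline{u(-\,\cdot)}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Assume that Definition \ref{N1} fails for $e_1,\dots,e_k$ and $\kappa$ at a point $\eta^0\in(0,\infty)^k$. Denote the principal parts by $\overline\Delta_i$, and let $j\ge1$ be minimal with $\overline\Delta_j(\eta^0)=0$. We regard $F=\overline\Delta_j/\overline\Delta_{j-1}$ as a function on $\rz^n$ which is independent of the last $n-k$ variables, and $\eta^0$ as a point of $\rz^k\times\{0\}$.

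{\bf Step 1:} Complete $e_1,\dots,e_k$ to a basis. Since the gradients of the $\log\Delta_i$ are bounded, there is a $d\in\rz$ such that, almost everywhere,
 $$\varrho^{-d}\mu_j^2\Big(\sum_{i\le k}\varrho^{\kappa_i}\eta_ie_i+\varrho^{-1}\sum_{i>k}\eta_ie_i\Big)
   \xrightarrow{\varrho\to\infty}F(\eta).$$
By Lemma \ref{cutoffs}, (O2), and (O3), each positive multiple of $F$ admits cut-offs, with a common constant. With $E=\mathrm{diag}(\kappa_1,\dots,\kappa_k,0,\dots,0)$ we have $F\circ e^{sE}=e^{sd}F$.

{\bf Step 2:} Near $\eta^0$ the function $F$ is analytic and not identically zero. Let $H$ be its first nonzero homogeneous Taylor term at $\eta^0$, of degree $\nu\ge1$. Since $F$ vanishes on the curve $e^{sE}\eta^0$, we have $H(u)=0$ for $u=E\eta^0$. Moreover,
 $$h^{-\nu}F(e^{-sE}\eta^0+hy)=h^{-\nu}e^{-sd}F(\eta^0+he^{sE}y)\xrightarrow{h\to0}e^{-sd}H(e^{sE}y).$$
For fixed $h$, the functions on the left arise from the single function $h^{-\nu}F$ by (O1) and (O2). Hence $(H\circ e^{sE})_{|s|\le1}$ admits cut-offs.

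{\bf Step 3:} Write $H(\tau u+y)=\sum_{i=b}^\nu\tau^{\nu-i}H_i(y)$, with $H_i$ homogeneous of degree $i$ and $K:=H_b\not\equiv0$. Then $b\ge1$, because $H(u)=0$. Comparing the coefficients of $\tau^{\nu-b}$ in $H((\tau+s)u+y)=H(\tau u+(y+su))$ shows that $\partial_uK\equiv0$. Furthermore,
 $$H(\tau u+\tau^{1-\nu/b}e^{sE}y)\xrightarrow{\tau\to\infty}K(e^{sE}y).$$
So $K\ge0$, and $(K\circ e^{sE})_{|s|\le1}$ admits cut-offs by (O1)--(O3).

By Lemma \ref{rigid}, $L=\{v:\partial_vK\equiv0\}$ contains $u,Eu,\dots,E^{k-1}u$. These vectors span $\rz^k\times\{0\}$, since the $\kappa_i$ are distinct and $u_i=\kappa_i\eta_i^0\ne0$ for $i\le k$. Also $K$ does not depend on the last $n-k$ variables. Hence $K$ is constant. This is impossible for a nonzero homogeneous polynomial of degree $b\ge1$.
\end{proof}

\section{Spectral invariance for operators of mild regularity}\label{s4}

In this section $g$ is a gauge, $p$ and $r$ are admissible, and $\|\cdot\|_k$ are the seminorms of $S(1,g)$. Spectral invariance is known for many classes of smooth and non-smooth symbols, see \cite{Be}, \cite{LS}, \cite{AP}. We need a version which also turns uniform bounds into $\calR$-bounds. It combines Beals' commutator method with a comparison of spectral radii, an idea going back to Hulanicki \cite{Hu}.

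\begin{definition}\label{regular}
A family $(T_i)$ of operators is $g$-regular if there are $b_{i,R}\in S(1,g)$, $R\ge1$, with the following two properties. For each $k$, $\sup_i\|b_{i,R}\|_k$ grows at most polynomially in $R$. For each admissible $r$, the $\calR$-bound of $\{T_i-b_{i,R}(x,D)\}_i$ in $L_r$ is $O(1/R)$.
\end{definition}

A H\"older coefficient, viewed as a family with one member, is $g$-regular for every $g$.

\begin{lemma}\label{smooth}
Let $b\in S(1,g)$ be a square matrix and $T=b(x,D)$.
\begin{itemize}
\item[a)] If $T$ is invertible in $L_p$, then $T^{-1}$ has a symbol in $S(1,g)$. Its seminorms are bounded in terms of $\|T^{-1}\|_{\calL(L_p)}$ and the seminorms of $b$.
\item[b)] For each $k$ there are $C,c,k'$, independent of $b$, such that $\|T\|_{\calL(L_p)}\le1$ implies
 $$\|b^{\#\nu}\|_k\le C\nu^c(1+\|b\|_{k'})^c\qquad\forall\;\nu\in\nz.$$
\end{itemize}
\end{lemma}
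\begin{proof}
For $z=(y,\eta)\in\rz^{2n}$ let $\pi_zu(x)=e^{ix\eta}u(x-y)$. Call $S\in\calL(L_p)$ \emph{smooth} if $z\mapsto S_z=\pi_z^{-1}S\pi_z$ is smooth in the operator norm, and write $\partial^\gamma S$ for the derivatives at $z=0$. Up to constant factors these are the iterated commutators of $S$ with the $x_j$ and $D_j$. Products and inverses of smooth operators are smooth, and the usual rules of differentiation hold. Since $T_z=b(x+y,D+\eta)$, Proposition \ref{cont} shows that $T$ is smooth and that each $\|\partial^\gamma T\|_{\calL(L_p)}$ is bounded by a seminorm of $b$.

We claim that a smooth $S$ has a symbol in $S(1)$, each seminorm of which is at most a constant times a finite sum of norms $\|\partial^\gamma S\|_{\calL(L_p)}$. For operators whose iterated commutators are bounded in $L_2$, this holds with the $L_2$-norms by Beals' theorem \cite{Be}, \cite[Chapter 8]{Zw}. To pass from $L_p$ to $L_2$, fix a Gaussian $\phi$ and consider the entries of $S$ separately. With a nondegenerate bilinear form $\beta$ on $\rz^{2n}$, the commutation relations give
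 $$e^{i\beta(z,z_1-z_2)}\spk{S\pi_{z_1}\phi,\pi_{z_2}\phi}
   =\spk{S_z\pi_{z_1}\pi_z^{-1}\phi,\pi_{z_2}\pi_z^{-1}\phi}.$$
Differentiate at $z=0$ and use that $\pi_{z_1}$ and $\pi_{z_2}$ are isometries of $L_p$ and $L_{p'}$. We obtain
 $$|\spk{S\pi_{z_1}\phi,\pi_{z_2}\phi}|\le C\spk{z_1-z_2}^{-2n-1}\sum_{|\gamma|\le2n+1}\|\partial^\gamma S\|_{\calL(L_p)}.$$
The map $u\mapsto\spk{u,\pi_z\phi}$ is a multiple of an isometry from $L_2$ into $L_2(\rz^{2n})$. So Schur's test bounds $\|S\|_{\calL(L_2)}$ by a constant times the last sum. Applying this to all $\partial^\gamma S$ proves the claim.

a) By the claim, $T^{-1}$ has a symbol $b'\in S(1)$ with controlled seminorms. We have $\partial_\zeta b'=-b'\#\partial_\zeta b\#b'$. So $\partial_\zeta^lb'$ is a sum of Leibniz products of factors $b'$ and $\partial_\zeta^{l_i}b$ with $\sum l_i=l$. Now apply \eqref{comp} for the flat gauge, and \eqref{polar}.

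b) The operator $\partial^\gamma(T^\nu)$ is a sum of $\nu^{|\gamma|}$ products in which all but at most $|\gamma|$ factors equal $T$. The claim therefore gives the asserted bound for the seminorms of $S(1)$. Next, $\partial_\zeta^l(b^{\#\nu})$ is a sum of $\nu^l$ terms
 $$b^{\#\nu_0}\#\,\partial_\zeta^{l_1}b\,\#\,b^{\#\nu_1}\#\cdots\#\,\partial_\zeta^{l_m}b\,\#\,b^{\#\nu_m},
   \qquad m\le l,\quad\sum l_i=l,\quad \nu_i\le\nu.$$
Each has at most $2l+1$ factors, and we conclude as in a).
\end{proof}

\begin{theorem}\label{wiener}
Let $(T_i)$ be $g$-regular. If the $T_i$ are invertible in $L_p$ with uniformly bounded inverses, then they are invertible in $L_r$, and $\{T_i^{-1}\}$ is $\calR$-bounded in $L_r$.
\end{theorem}
\begin{proof}
It suffices to consider a sequence $(T_i)$ and to show that the diagonal operator $T$ is invertible in $X=L_r(\ell_2)$. For a large fixed $R_0$, the operators $U_i=b_{i,R_0}(x,D)^{-1}$ exist in $L_p$, are uniformly bounded, and $S_i=2(1-U_iT_i)$ has norm at most $1/2$ in $L_p$. By Lemma \ref{smooth}.a) and Proposition \ref{cont}, the diagonal operator $U$ is an isomorphism of $X$. Since $UT=1-S/2$, it is enough to show that the spectral radius $\rho$ of $S$ in $X$ is at most $1$.

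Put $S_{i,R}=2(1-U_ib_{i,R}(x,D))$. For large $R$ these operators have norm at most $1$ in $L_p$, and the seminorms of their symbols grow polynomially in $R$. Lemma \ref{smooth}.b) and Proposition \ref{cont} give a $c>0$ such that, for all large $R$ and all $\nu\in\nz$,
 $$\|S_R^\nu\|_{\calL(X)}\le C(\nu R)^c,\qquad \|S-S_R\|_{\calL(X)}\le C/R.$$
Suppose $\rho>1$. Choose $\vartheta>1$ with $\vartheta^c<\rho$, and then $\rho_1\in(\rho,\vartheta\rho)$. In a suitable equivalent norm on $X$ we have $\|S\|<\rho_1$, hence $\|S_R\|\le\rho_1$ for large $R$. Take $R=\vartheta^\nu$ and write $S^\nu-S_R^\nu$ as a telescoping sum. For large $\nu$ we find
 $$\|S^\nu\|\le C\nu^c\vartheta^{c\nu}+C\nu\rho_1^{\nu-1}\vartheta^{-\nu}.$$
Thus $\rho\le\max(\vartheta^c,\rho_1/\vartheta)<\rho$, a contradiction.
\end{proof}

\section{Bounded $H_\infty$-calculus for sectorial systems}\label{s5}

Up to and including Theorem \ref{calculus} we make the following assumptions: $g$ is a gauge for which $\Delta_1,\dots,\Delta_q$ are weights, $p$ and $r$ are admissible, $a$ is $g$-regular, and $\calA_p=aQ(D)$ is $\Lambda$-sectorial. We do not distinguish in notation between a symbol $m(\xi)$ and the operator $m(D)$.

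\subsection{Change of the exponent}

For $\lambda\in\Lambda$ put
\begin{equation}\label{Tlambda}
 T_\lambda=(\calA-\lambda)J_{|\lambda|}=a\,QJ_{|\lambda|}-\lambda J_{|\lambda|}.
\end{equation}

\begin{proposition}\label{resolvent}
The $T_\lambda$, $\lambda\in\Lambda$, are invertible in $L_r$, and their inverses are $\calR$-bounded. The operator $\calA_r$ is $\Lambda$-sectorial, with $(\calA_r-\lambda)^{-1}=J_{|\lambda|}T_\lambda^{-1}$.
\end{proposition}
\begin{proof}
By Lemma \ref{order}.b) the family $(T_\lambda)$ is $g$-regular. Since $\calA_p:\calD_p\to L_p$ is an isomorphism, sectoriality gives
\begin{equation}\label{apriori}
 \|Q(D)u\|_p+|\lambda|\,\|u\|_p\le C\|(\calA_p-\lambda)u\|_p.
\end{equation}
By Lemma \ref{order}.d), the $T_\lambda$ have uniformly bounded inverses in $L_p$. Theorem \ref{wiener} yields the first assertion. The second follows from Lemma \ref{order}.b) and d).
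\end{proof}

\subsection{A criterion for the calculus}

Let $\calB$ be $\Lambda(\theta)$-sectorial and densely defined. Let $f$ be holomorphic in $\cz\setminus\Lambda(\theta)$, with $|f(\lambda)|\le C\min(|\lambda|^s,|\lambda|^{-s})$ for some $s>0$. For $\varphi$ slightly smaller than $\theta$ one sets
 $$f(\calB)=\frac1{2\pi i}\int_{\partial\Lambda(\varphi)}f(\lambda)(\lambda-\calB)^{-1}\,d\lambda.$$
The operator has a \emph{bounded $H_\infty$-calculus with respect to $\Lambda(\theta)$} if $\|f(\calB)\|\le C\|f\|_\infty$ for all such $f$. The calculus then extends to all bounded holomorphic functions, see \cite{KW}. The next lemma is a form of the weak quadratic estimates of \cite{CDMY}. We include the proof in order to keep track of the angle.

\begin{lemma}\label{criterion}
Let $\varphi<\theta$, and let $\calB$ be densely defined and $\Lambda(\varphi)$-sectorial in $L_r$. Suppose that
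\begin{equation}\label{weak}
 \int_0^\infty\big|\spk{\calB(\calB-te^{i\psi})^{-2}u,v}\big|\,dt\le M\|u\|_r\|v\|_{r'}
 \qquad\forall\;\varphi\le\psi\le2\pi-\varphi.
\end{equation}
Then $\calB$ has a bounded $H_\infty$-calculus with respect to $\Lambda(\theta)$.
\end{lemma}
\begin{proof}
Let $\|u\|_r=\|v\|_{r'}=1$ and $h(\lambda)=\spk{\lambda(\lambda-\calB)^{-1}u,v}$. Then \eqref{weak} says that $\int_0^\infty|h'(te^{i\psi})|\,dt\le M$. We have
 $$2\pi i\spk{f(\calB)u,v}=\int_0^\infty\big((fh)(te^{-i\varphi})-(fh)(te^{i\varphi})\big)\frac{dt}t.$$
Since $|h(te^{-i\varphi})-h(te^{i\varphi})|\le t\int_\varphi^{2\pi-\varphi}|h'(te^{i\psi})|\,d\psi$, replacing $h(te^{-i\varphi})$ by $h(te^{i\varphi})$ changes the integral by at most $2\pi M\|f\|_\infty$. What remains is
 $$-i\int_0^\infty F'(t)\,h(te^{i\varphi})\,dt,\qquad F(t)=\int_{-\varphi}^\varphi f(te^{i\psi})\,d\psi.$$
Integration by parts bounds this by $2\pi M\|f\|_\infty$ as well.
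\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{calculus}
Under the above assumptions, $\calA_r$ has a bounded $H_\infty$-calculus with respect to $\Lambda$.
\end{theorem}
\begin{proof}
Since $\calA_p$ is sectorial for a slightly larger sector, it suffices to prove \eqref{weak} for $\calA=\calA_r$ on the rays of any sector $\Lambda$ for which the assumptions hold. Fix $\lambda_0\in\Lambda$ with $1\le|\lambda_0|\le2$, and let $\lambda_i=2^i\lambda_0$, $t_i=|\lambda_i|$ for $i\in\gz$. We work with diagonal operators on $X=L_r(\ell_2(\gz))$ and omit the index $i$. Thus $T$, $J$, and $\omega$ stand for $(T_{\lambda_i})$, $(J_{t_i})$, and $(\omega_{t_i})$. All constants below are independent of $\lambda_0$.

{\bf Step 1:} We conjugate $a$ with small powers of $\omega$. For $b\in S(1,g)$ and $|\re z|\le1$ let $b^{[z]}=\omega^zb(x,D)\omega^{-z}$. By Lemma \ref{order}.a), $\omega_t^z$ lies in $S(\omega_t^{\re z},g)$, with seminorms which are uniform in $t$ and grow polynomially in $z$. So \eqref{comp} and Proposition \ref{cont} give, for some $k$,
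\begin{align*}
 \|b^{[z]}\|_{\calL(X)}&\le C\spk{z}^C\|b\|_k, && |\re z|\le1,\\
 \|b^{[z]}\|_{\calL(X)}&\le C\spk{z}^C\|b(x,D)\|_{\calL(L_r)}, && \re z=0.
\end{align*}
Testing with finite sequences of functions whose Fourier transforms lie in $C_c^\infty$ shows that $b^{[z]}$ is holomorphic in $z$.

Let $a_R$ be the approximating symbols of $a$, and put $b_\nu=a_{2^{\nu+1}}-a_{2^\nu}$, $\nu\ge0$. Then $\|b_\nu(x,D)\|_{\calL(L_r)}\le C2^{-\nu}$ and $\|b_\nu\|_k\le C2^{c\nu}$. The three lines theorem, applied to $e^{z^2}b_\nu^{[z]}$ on both halves of the strip, gives an $\eps_0>0$ with
 $$\|b_\nu^{[z]}\|_{\calL(X)}\le C2^{-\nu/2}\qquad\forall\;|z|\le\eps_0.$$
Hence $a^{[z]}:=a_1^{[z]}+\sum_\nu b_\nu^{[z]}$ is bounded and holomorphic for $|z|<\eps_0$, and $a^{[0]}=a$. By Schwarz' lemma, $\|a^{[z]}-a\|_{\calL(X)}\le C|z|$.

In view of Proposition \ref{resolvent} we can fix $0<\eps\le1/2$ so small that, with $a_\pm=a^{[\pm\eps]}$, both operators $T_\pm=a_\pm QJ-\lambda J$ are invertible in $X$, with uniformly bounded inverses. The operator $W=\omega^\eps$ is bounded on $X$. Being scalar, it commutes with all multipliers. Summing the series termwise we find $Wa=a_+W$ and $aW=Wa_-$. So $WT=T_+W$ and $TW=WT_-$, that is,
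\begin{equation}\label{intertwine}
 WT^{-1}=T_+^{-1}W,\qquad T^{-1}W=WT_-^{-1}.
\end{equation}

{\bf Step 2:} We factorize $G=\lambda\calA(\calA-\lambda)^{-2}$. Let $V=\lambda(\calA-\lambda)^{-1}=\lambda JT^{-1}$. Then $G=(1+V)\lambda JT^{-1}$, and $\lambda(1+V)=V\calA$ on $\calD_r$. Inserting $J=Q^*QJ^3+t^2J^3$ we obtain
 $$G=\big((1+V)n_1+Va\,n_2\big)T^{-1},\qquad n_1=\lambda Q^*QJ^3,\quad n_2=t^2QJ^3.$$
By Lemma \ref{order}.c) and since $2\eps\le1$, the symbols $\wt n_l=\omega^{-2\eps}n_l$ are bounded in $S(1,g)$. Thus $n_l=W\wt n_lW$ with $\wt n_l$ bounded on $X$. Put $V_-=\lambda JT_-^{-1}$. Then \eqref{intertwine} gives $VW=WV_-$, and
\begin{equation}\label{factor}
 G=W\,\Big[\big((1+V_-)\wt n_1+V_-a_-\wt n_2\big)T_+^{-1}\Big]\,W.
\end{equation}
The operator in square brackets is diagonal and bounded on $X$.

{\bf Step 3:} By Lemma \ref{order}.a), all finite sums $\sum\pm\omega_{t_i}^\eps$ lie in a bounded subset of $S(1,g)$. Proposition \ref{cont} and Khintchine's inequality give
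 $$\big\|(\omega_{t_i}^\eps u)_i\big\|_{L_r(\ell_2)}\le C\|u\|_r,$$
and likewise for $r'$. Together with \eqref{factor} this yields
 $$\sum_{i\in\gz}\big|\spk{\lambda_i\calA(\calA-\lambda_i)^{-2}u,v}\big|
   \le C\big\|(\omega_{t_i}^\eps u)_i\big\|_{L_r(\ell_2)}\big\|(\omega_{t_i}^\eps v)_i\big\|_{L_{r'}(\ell_2)}
   \le C\|u\|_r\|v\|_{r'}.$$
Now put $\lambda_0=se^{i\psi}$ and integrate over $1\le s\le2$ with respect to $ds/s$. The result is \eqref{weak}.
\end{proof}

We drop the standing assumptions and collect the results.

\begin{theorem}\label{main}
Let $Q$ be a domain symbol, $a$ a H\"older coefficient, and $1<p<\infty$.
\begin{itemize}
\item[a)] If $\calA_p$ is $\Lambda$-sectorial, then it has a bounded $H_\infty$-calculus with respect to $\Lambda$.
\item[b)] For $p\ne2$ the following are equivalent:
 \begin{itemize}
 \item[i)] $\calA_p$ is $\Lambda$-sectorial;
 \item[ii)] $\calA_2$ is $\Lambda$-sectorial and $Q$ is N-elliptic;
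 \item[iii)] for every $1<r<\infty$, $\calA_r$ is $\Lambda$-sectorial and has a bounded $H_\infty$-calculus with respect to $\Lambda$.
 \end{itemize}
\item[c)] For $p\ne2$, there exists a sectorial operator in $L_p$ with domain $\calD_p$ if and only if $Q$ is N-elliptic.
\end{itemize}
\end{theorem}
\begin{proof}
b) By Theorem \ref{nec}, each of the three conditions implies that $Q$ is N-elliptic. By Theorem \ref{equiv} the $\Delta_j$ are then weights for some $g^\Phi$. For this gauge all exponents are admissible, so Proposition \ref{resolvent} and Theorem \ref{calculus} give the equivalence.

a) For $p\ne2$ this is contained in b). For $p=2$ apply Theorem \ref{calculus} with the flat gauge.

c) Necessity is Theorem \ref{nec}. If $Q$ is N-elliptic, then $(QJ_0)^*(D)$ is $g^\Phi$-regular by Lemma \ref{order}.b). With this operator as coefficient we get $\calA=(Q^*Q)^{1/2}(D)$, which is self-adjoint on $\calD_2$ and bounded below by $1$. By Proposition \ref{resolvent} it is sectorial in $L_p$ with domain $\calD_p$.
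\end{proof}

\begin{corollary}\label{maxreg}
In the situation of Theorem {\rm\ref{main}} the following are equivalent:
\begin{itemize}
\item[i)] $-\calA_p$ generates an analytic semigroup in $L_p$;
\item[ii)] $\calA_p$ is closed and has maximal regularity on bounded time intervals;
\item[iii)] for some $\alpha\ge0$ and $\theta<\pi/2$, $\calA_p+\alpha$ has a bounded $H_\infty$-calculus with respect to $\Lambda(\theta)$.
\end{itemize}
If these properties hold for one $p\ne2$, they hold for all $1<p<\infty$.
\end{corollary}
\begin{proof}
Property i) means that $\calA_p+\alpha$ is $\Lambda(\theta)$-sectorial for some $\alpha\ge0$ and $\theta<\pi/2$. So Theorem \ref{main} gives iii) and the last assertion. The implications from iii) to ii) and from ii) to i) hold for all closed, densely defined operators in $L_p$, see \cite{DV}, \cite{KW}.
\end{proof}

\section{Hypoelliptic systems and other examples}\label{s6}

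By Theorem \ref{main}, the coefficients enter only through the resolvent estimate in $L_2$. For hypoelliptic domains this estimate can be read off the symbol, and we obtain a purely algebraic characterization.

\begin{theorem}\label{hypo}
Let $Q$ be a domain symbol with $\sup_{v\ne0}|\partial^\beta Q(\xi)v|/|Q(\xi)v|\to0$ as $|\xi|\to\infty$, for all $\beta\ne0$. Let $a$ be a bounded, uniformly H\"older continuous function, and put $A(x,\xi)=a(x)Q(\xi)$. Then $\calA_2+\alpha$ has a bounded $H_\infty$-calculus with respect to $\Lambda$ for all large $\alpha$ if and only if
\begin{equation}\label{frozen}
 |Q(\xi)v|+|\lambda|\,|v|\le C\,|(A(x,\xi)-\lambda)v|\qquad\forall\;x,\xi\in\rz^n,\ v\in\cz^q
\end{equation}
for all $\lambda\in\Lambda$ of sufficiently large modulus. For $p\ne2$, the operators $\calA_p+\alpha$ have this property if and only if \eqref{frozen} holds and $Q$ is N-elliptic.
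\end{theorem}
\begin{proof}
By Theorem \ref{main} it suffices to show that \eqref{frozen} holds if and only if $\calA_2-\lambda$ is bijective and satisfies \eqref{apriori} for all large $\lambda\in\Lambda$. Let $\tau$ be the H\"older exponent. Take a real $\phi\in C_c^\infty(\{|x|<h\})$ with $\|\phi\|_2=1$, and put $\phi_y=\phi(\cdot-y)$.

Insert $u=e^{ix\xi}\phi_yv$ in \eqref{apriori}. For a small fixed $h$ we may replace $a(x)$ by $a(y)$, since the error is at most $Ch^\tau\|Q(D)u\|_2$. By the Leibniz rule, $\|Q(D)u-Q(\xi)u\|_2=o(1)|Q(\xi)v|$ as $|\xi|\to\infty$. This gives \eqref{frozen} for large $\xi$. For bounded $\xi$ and large $\lambda$ it is trivial.

Conversely, assume \eqref{frozen}. Put $G_\lambda=(A(0,\xi)-\lambda)^{-1}$ and $m_\lambda=QG_\lambda$. Then $m_\lambda$ and $\lambda G_\lambda$ are uniformly bounded, and $G_\lambda(D):L_2\to\calD_2$ is bijective. So it suffices to show that
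 $$S_\lambda=(\calA_2-\lambda)G_\lambda(D)=1+(a(x)-a(0))\,m_\lambda(D)$$
has a uniformly bounded inverse for large $\lambda$. By \eqref{frozen} this is true for the multipliers obtained by replacing $a(x)$ by $a(y)$. Therefore
 $$\|\phi_yu\|_2\le C\big(\|\phi_yS_\lambda u\|_2+h^\tau\|\phi_ym_\lambda(D)u\|_2+\|[\phi_y,m_\lambda(D)]u\|_2\big).$$
By Plancherel's theorem in $x$ and $y$,
 $$\int\|[\phi_y,m_\lambda(D)]u\|_2^2\,dy\le C\|\nabla\phi\|_2^2\,\|\nabla m_\lambda\|_\infty^2\|u\|_2^2.$$
The derivatives $\partial_jm_\lambda=(1-m_\lambda a(0))(\partial_jQ)G_\lambda$ tend to $0$ uniformly in $\xi$ as $|\lambda|\to\infty$; use the hypothesis on $Q$ for large $\xi$, and $|G_\lambda|\le C/|\lambda|$ for bounded $\xi$. Square the first inequality and integrate in $y$. Choosing $h$ small and then $\lambda$ large, we get $\|u\|_2\le C\|S_\lambda u\|_2$. The same argument applies to $S_\lambda^*$.
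\end{proof}

Many familiar domains are N-elliptic. For $j=1,\dots,q$ let $\mathcal N_j\subset\nz_0^n$ be a finite nonempty set which contains with $\alpha$ every $\beta\le\alpha$. Consider
 $$\calD_p=\{u: D^\alpha u_j\in L_p\text{ for all }\alpha\in\mathcal N_j,\ 1\le j\le q\}.$$
Here $Q^*Q$ is diagonal with entries $\sum_{\alpha\in\mathcal N_j}\xi^{2\alpha}$. These are comparable to sums of products of the $\spk{\xi_i}$. By \eqref{markov} they are $g^\Phi$-weights for the set $\Phi$ of coordinate forms, and so are the $\Delta_j$. On such domains sectoriality in $L_2$ therefore gives the calculus in every $L_p$.

The next result needs no hypoellipticity.

\begin{corollary}\label{accretive}
Let $P(\xi)\ge1$ be a Hermitian polynomial $(q\times q)$-matrix such that $Q=\binom{1}{P}$ is a domain symbol. Let $b(x)$ be a bounded, uniformly H\"older continuous matrix function with $b+b^*\ge c>0$. Then $b(x)P(D)$ has a bounded $H_\infty$-calculus in $L_2$ with respect to some $\Lambda(\theta)$, $\theta<\pi/2$. For $p\ne2$ the same holds in $L_p$, with domain $\calD_p$, if and only if $Q$ is N-elliptic.
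\end{corollary}
\begin{proof}
The numerical range of $b^{-1}$ lies in a set $\{\re z\ge c',\ |\arg z|\le\theta_0\}$ with $c'>0$ and $\theta_0<\pi/2$. For $\theta>\theta_0$ and $\lambda\in\Lambda(\theta)$ it follows that
 $$|\spk{(P(D)-\lambda b^{-1})u,u}|\ge c''\spk{\lambda}\|u\|_2^2\qquad\forall\;u\in\calD_2.$$
The adjoint of $P(D)-\lambda b^{-1}$ has the same domain and obeys the same bound. So $bP(D)$ is $\Lambda(\theta)$-sectorial in $L_2$, and Theorem \ref{main} applies.
\end{proof}

For instance, $P=\prod_{\ell\in\Phi}(1+\ell(\xi)^2)$ is a $g^\Phi$-weight for any $\Phi$. Hence $b(x)P(D)$ has the calculus in every $L_p$, although $P$ is not hypoelliptic when $n\ge2$. On the other hand,
 $$P(\xi)=1+\xi_2^6+(\xi_1-\xi_2^2)^4,\qquad\xi\in\rz^2,$$
is hypoelliptic, since $|\partial^\beta P|\le CP^{11/12}$ for $\beta\ne0$. For $\kappa=(2,1)$ the principal part of $\Delta_1=1+P^2$ is $(\eta_1-\eta_2^2)^8$, which vanishes at $(1,1)$. So for $p\ne2$ no sectorial operator in $L_p$ has the domain $\{u\in L_p:P(D)u\in L_p\}$.

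\section{Pseudodifferential systems and further remarks}\label{s7}

Proposition \ref{resolvent} and Theorem \ref{calculus} use that $Q$ is polynomial only through Lemma \ref{order}. That lemma also holds, with $\Phi$ the set of coordinate forms, if $Q$ consists of the identity and $\mathrm{diag}(\spk{\xi}^{r_1},\dots,\spk{\xi}^{r_q})$ with real $r_j\ge0$. Indeed, all nonzero entries occurring in it are then built from $t$ and $\spk{\xi}$ by sums, products, and powers.

This covers Douglis-Nirenberg systems in Sobolev spaces. Let $A=(a_{ij}(x,D))$ with $a_{ij}\in C_*^{t_i}S^{l_i+m_j}_{1,0}$, $r_j=l_j+m_j\ge0$, and $|s-l_i|<t_i$. Consider $A$ in $\bigoplus H_p^{s-l_i}$ with domain $\bigoplus H_p^{s+m_j}$. Conjugation with $\mathrm{diag}(\spk{D}^{s-l_i})$ turns it into the operator $a\,\mathrm{diag}(\spk{D}^{r_j})$ in $L_p$, where $a$ has the entries
 $$\spk{D}^{s-l_i}\,b_{ij}(x,D)\,\spk{D}^{l_i-s},\qquad b_{ij}=a_{ij}\spk{\xi}^{-l_i-m_j}\in C_*^{t_i}S^0_{1,0}.$$
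Symbols in $C_*^tS^0_{1,0}$ act continuously on $H_r^\sigma$ for $|\sigma|<t$ and $1<r<\infty$, see \cite{Ta} or \cite[Proposition 5.2]{DSS}. Cutting off the $x$-frequencies of $b_{ij}$ smoothly at $\varrho$ produces an error $O(\varrho^{t-t_i})$ in $C_*^tS^0_{1,0}$, where $|s-l_i|<t<t_i$. Taking for $\varrho$ a large power of $R$, we see that $a$ is a H\"older coefficient. We arrive at the following statement, in which no ellipticity condition and no ordering of the $r_j$ is assumed.

\begin{corollary}
If such a system is $\Lambda$-sectorial for one $p\in(1,\infty)$, then it has a bounded $H_\infty$-calculus with respect to $\Lambda$ for every $p\in(1,\infty)$.
\end{corollary}

Our arguments do not cover the symbols of type $1,\delta$ with $\delta>0$ which are admitted in \cite{DSS}, because Lemma \ref{smooth} requires bounded commutators with the $D_j$. Boundary value problems and domains violating \eqref{local} are not treated here either.

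\begin{small}
\begin{thebibliography}{CDMY}

\bibitem[AP]{AP} H.~Abels, C.~Pfeuffer, \emph{Spectral invariance of non-smooth pseudo-differential operators}, Integral Equations Operator Theory \textbf{86} (2016).

\bibitem[AH]{AH} A.~Agresti, A.~Hussein, \emph{Maximal $L^p$-regularity and $H^\infty$-calculus for block operator matrices and applications}, arXiv:2108.01962.

\bibitem[Be]{Be} R.~Beals, \emph{Characterization of pseudodifferential operators and applications}, Duke Math. J. \textbf{44} (1977), 45--57.

\bibitem[BSS]{BSS} O.~Bilyj, E.~Schrohe, J.~Seiler, \emph{$H_\infty$-calculus for hypoelliptic pseudodifferential operators}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1645--1656.

\bibitem[CDMY]{CDMY} M.~Cowling, I.~Doust, A.~McIntosh, A.~Yagi, \emph{Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A \textbf{60} (1996), 51--89.

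\bibitem[DH]{DH} R.~Denk, F.~Hummel, \emph{Dispersive mixed-order systems in $L^p$-Sobolev spaces and application to the thermoelastic plate equation}, arXiv:1610.09925.

\bibitem[DK]{DK} R.~Denk, M.~Kaip, \emph{General Parabolic Mixed Order Systems in $L_p$ and Applications}, Birkh\"auser, 2013.

\bibitem[DMV]{DMV} R.~Denk, R.~Mennicken, L.~Volevich, \emph{The Newton polygon and elliptic problems with parameter}, Math. Nachr. \textbf{192} (1998), 125--157.

\bibitem[DSS]{DSS} R.~Denk, J.~Saal, J.~Seiler, \emph{Bounded $H_\infty$-calculus for pseudodifferential Douglis-Nirenberg systems of mild regularity}, arXiv:0801.3748.

\bibitem[DV]{DV} G.~Dore, A.~Venni, \emph{On the closedness of the sum of two closed operators}, Math. Z. \textbf{196} (1987), 189--201.

\bibitem[Fa]{Fa} S.~Fackler, \emph{The Kalton-Lancien theorem revisited: maximal regularity does not extrapolate}, J. Funct. Anal. \textbf{266} (2014), 121--138.

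\bibitem[Fe]{Fe} C.~Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. \textbf{94} (1971), 330--336.

\bibitem[GV]{GV} S.~Gindikin, L.~R.~Volevich, \emph{The Method of Newton's Polyhedron in the Theory of Partial Differential Equations}, Kluwer, 1992.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem[Hu]{Hu} A.~Hulanicki, \emph{On the spectrum of convolution operators on groups with polynomial growth}, Invent. Math. \textbf{17} (1972), 135--142.

\bibitem[KKW]{KKW} N.~Kalton, P.~Kunstmann, L.~Weis, \emph{Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators}, Math. Ann. \textbf{336} (2006), 747--801.

\bibitem[KL]{KL} N.~Kalton, G.~Lancien, \emph{A solution to the problem of $L^p$-maximal regularity}, Math. Z. \textbf{235} (2000), 559--568.

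\bibitem[KT]{KT} C.~E.~Kenig, P.~A.~Tomas, \emph{$L^p$ behavior of certain second order partial differential operators}, Trans. Amer. Math. Soc. \textbf{262} (1980), 521--531.

\bibitem[Ku]{Ku} P.~C.~Kunstmann, \emph{On maximal regularity of type $L^p$-$L^q$ under minimal assumptions for elliptic non-divergence operators}, J. Funct. Anal. \textbf{255} (2008), 2732--2759.

\bibitem[KW]{KW} P.~C.~Kunstmann, L.~Weis, \emph{Maximal $L_p$-regularity for parabolic equations, Fourier multiplier theorems and $H^\infty$-functional calculus}, Lecture Notes in Math. \textbf{1855}, Springer, 2004, 65--311.

\bibitem[Mc]{Mc} A.~McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 210--231.

\bibitem[MY]{MY} A.~McIntosh, A.~Yagi, \emph{Operators of type $\omega$ without a bounded $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{24} (1990), 159--172.

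\bibitem[NS]{NS} G.~Neuttiens, J.~Sauer, \emph{From whole-space theory to boundary value problems for mixed-order PDEs}, arXiv:2608.12250.

\bibitem[St]{St} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem[Ta]{Ta} M.~E.~Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

\bibitem[Zw]{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}
\end{small}
\end{document}
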